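\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fS}{\mathcal{S}}
\newcommand{\fM}{\mathcal{M}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Cohomogeneity three manifolds without invariant metrics of positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A closed manifold with positive Ricci curvature has finite fundamental group, and in the presence of enough symmetry the converse holds. A closed homogeneous space with finite fundamental group carries an invariant metric of positive Ricci curvature \cite{Ber}, and in 2002 Grove and Ziller \cite{GZ} proved the same in cohomogeneity one. They also observed that the statement is false from cohomogeneity four on; a K3 surface with the trivial action is an example. Cohomogeneities two and three were left open (see the introduction of \cite{BW2}).

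The work on cohomogeneity three has so far produced existence theorems. Bechtluft-Sachs and Wraith treated asystatic actions whose singular orbits are fixed points \cite{BW1} and a class of actions with finitely many non-principal orbits \cite{BW2}, which Wraith later enlarged \cite{Wr}. Searle and Wilhelm \cite{SW} showed that positive Ricci curvature lifts from the orbit space when the principal orbits have finite fundamental group.

In this paper we answer the question in cohomogeneity three. The answer is negative, even for standard spheres and for actions that preserve a metric of positive scalar curvature.

Our six-dimensional examples parallel a construction in the work of Simas \cite{Si} on five-manifolds with non-abelian symmetry. There the slice representations are read as cone points of the orbit space, and the possible actions are then restricted by the orbifold fundamental group and the curvature of that space. His main family, $\SU(2)\times_{\Sph^1}\Sph^3$, has two exceptional orbits with cyclic isotropy, whose orders may be coprime. One dimension higher, the two cone points become two arcs, and these can form a knot. If the orders are coprime, the fundamental group of the manifold does not see the knot. We show that the Ricci curvature does.

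\medskip
\noindent{\it Main example.} Let $K\subset\Sph^3$ be a knot and let $2\le p<q$ be coprime integers. Fintushel \cite{Fi} and Pao \cite{Pao} described a smooth action of $T=\Sph^1$ on $\Sph^4$, with orbit space $\Sph^3$, whose non-free orbits project onto $K$. Two fixed points divide $K$ into an arc with isotropy $\Z_p$ and an arc with isotropy $\Z_q$. We denote this $T$-manifold by $\fS_{p,q}(K)$. Identifying $T$ with a maximal torus of $G=\SU(2)$ or $\SO(3)$, we also obtain the $G$-manifold
$$\fM_{p,q}(K)=G\times_T\fS_{p,q}(K).$$
It has cohomogeneity three and is diffeomorphic to $\Sph^2\times\Sph^4$ or to the nontrivial $\Sph^4$-bundle over $\Sph^2$. For $G=\SU(2)$, the boundary of a tube around either singular orbit is Simas' manifold $\mathcal N^1_{p,q}$.
\medskip

Our first result is obtained from $\fS_{2,3}(K)$, with $K$ a connected sum of trefoils.

\begin{main}\label{A}
Let $n\ge4$ and $C>0$. There is a smooth effective cohomogeneity three action of a compact connected Lie group on $\Sph^n$ which preserves a metric of positive scalar curvature, but no metric with $\Ric\cdot\diam^2\ge-C$. In particular, it preserves no metric of positive Ricci curvature.

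The group is $\Sph^1$ for $n=4$ and $\Sph^1\times\SO(n-3)$ for $n\ge5$. Its subgroup $\Z_3\subset\Sph^1$ already preserves no metric with $\Ric\cdot\diam^2\ge-C$.
\end{main}

The bound $n\geq4$ is optimal, since finite group actions on $\Sph^3$ are conjugate to orthogonal ones \cite{DL}. The $\Z_3$-actions are counterexamples to the generalized Smith conjecture of the kind found by Giffen \cite{Gi}.

All the manifolds $\fM_{p,q}(K)$ have invariant metrics of positive scalar curvature by Lawson and Yau \cite{LY}. For Ricci curvature we have a complete answer. Let $\Sigma_p(K)$ be the $p$-fold cyclic branched cover of $K$.

\begin{main}\label{B}
Let $G=\SU(2)$ or $\SO(3)$. Then $\fM_{p,q}(K)$ admits an invariant metric of positive Ricci curvature if and only if $\Sigma_p(K)$ has finite fundamental group.
\end{main}

The non-existence statements follow from an obstruction that holds for all compact groups and in every cohomogeneity. Let $X_0\subset M/G$ be the space of principal orbits. A \emph{cone stratum of order $m$} is a codimension two stratum of $M/G$ whose transversal slice is $\R^2$ with the rotation action of $\Z_m$. A quotient $\Gamma$ of $\pi_1(X_0)$ is \emph{admissible} if the meridian of each cone stratum of order $m$ has order \emph{at most} $m$ in $\Gamma$. Notice that the order need not divide $m$, so $\Gamma$ need not be a quotient of an orbifold fundamental group of $M/G$. We write $\omega(\Gamma)$ for the infimum of the exponential growth rates of $\Gamma$ over all finite generating sets.

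\begin{main}\label{C}
Let a compact Lie group act isometrically on a closed connected Riemannian manifold $M^n$, $n\ge2$, and let $\Gamma$ be an admissible group.
\begin{enumerate}
\item[(a)] If $\Ric>0$, or more generally $\Ric+\Hess F>0$ for some smooth function $F$, then $\Gamma$ is finite.
\item[(b)] If $\Ric\ge-(n-1)\kappa^2$ with $\kappa>0$, then $\omega(\Gamma)\le e^{3(n-1)\kappa\diam M}$.
\end{enumerate}
\end{main}

By (a), the actions in Theorem \ref{A} preserve no gradient shrinking Ricci soliton either. We also obtain a restriction on circle actions in dimension four.

\begin{cor}\label{cor}
If $K$ is nontrivial and $\fS_{p,q}(K)$ admits an invariant metric of positive Ricci curvature, then $\pi_1(\Sigma_p(K))$ is finite. Hence either $p=2$, or $p\le5$ and $K$ is a trefoil, or $p=3$ and $K$ is a $(2,5)$-torus knot.
\end{cor}

The closest earlier argument is due to Grove and Wilking \cite{GW}. They showed that $K$ is trivial if $\fS_{p,q}(K)$ has an invariant metric of nonnegative \emph{sectional} curvature, using that the two-fold branched cover of the orbit space is again an Alexandrov space. Khalili Samani and Radeschi \cite{KR} used covers of higher order in the same way. We take the idea of branching from these papers. Under a Ricci bound the orbit space has no Alexandrov curvature bound to exploit, and instead we lift almost every shortest path of the branched cover to a geodesic of $M$. Our results concern invariant metrics only. We do not treat cohomogeneity two, and we do not claim the converse of Corollary \ref{cor}.

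Section \ref{s1} collects the background, and Section \ref{s2} describes the main example. Theorem \ref{C} is proved in Section \ref{s3}. Section \ref{s4} contains the proofs of Theorem \ref{A} and Corollary \ref{cor}, and Section \ref{s5} that of Theorem \ref{B}.

\section{Preliminaries}\label{s1}

Let a compact Lie group $G$, possibly disconnected, act isometrically on a closed connected Riemannian manifold $M$. We refer to \cite{Br} and \cite{Gr} for the following facts. The orbit space $X=M/G$ has finitely many strata, the components of the sets of orbits of a given type. Its dimension $d$ is the cohomogeneity. The principal stratum $X_0$ is a connected Riemannian manifold, and over it the projection is a Riemannian submersion. Shortest paths of $X$ with endpoints in $X_0$ lie in $X_0$. A geodesic of $M$ that is normal to one orbit is normal to every orbit it meets, and is called \emph{horizontal}.

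Suppose that $d\ge2$ and that $x=G\cdot a$ is not principal. Let $L=G_a$, let $V$ be the normal space to the orbit at $a$, and let $S(V)$ be its unit sphere. Put $\Omega=S(V)/L$ and let $\Omega_0$ be its principal stratum. By the Slice Theorem, the exponential map gives, for small $\epsilon$, an identification
\begin{equation}\label{cone}
B_\epsilon(x)\cap X_0=(0,\epsilon)\times\Omega_0 ,
\end{equation}
where the first coordinate $r$ is the distance from $x$. The metric of $X_0$ agrees with the cone metric $dr^2+r^2g_{\Omega_0}$ up to a factor $1+O(r)$. Indeed, the tube $G\times_LV$ carries a quotient of a product metric on $G\times V$ which agrees with the metric of $M$ along the orbit and has orbit space $V/L$.

The point $x$ lies in a cone stratum of order $m\geq2$ if $V=\R^{d-2}\oplus\R^2$, with $L$ acting trivially on the first summand and as the rotation group $\Z_m$ on the second. A \emph{meridian} is a small loop in $X_0$ going once around the vertex of $\R^2/\Z_m$.

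For a knot $K$ with meridian $\mu$, set
$$\Gamma_p(K)=\pi_1(\Sph^3\setminus K)/\langle\!\langle\mu^p\rangle\!\rangle=\pi_1(\Sigma_p(K))\rtimes\Z_p .$$
Here the base point of $\Sigma_p(K)$ lies on the branch locus, and $\Z_p$, which is generated by $\mu$, acts by deck transformations. We will use four known results.

\begin{enumerate}
\item[(i)] A smooth action of a finite group on a closed 3-manifold with finite fundamental group preserves a metric of constant curvature 1 (geometrization and \cite{DL}).
\item[(ii)] If $K$ is nontrivial and $p\ge3$, then $\pi_1(\Sigma_p(K))$ is finite only for a trefoil with $p\le5$ and for a $(2,5)$-torus knot with $p=3$ (see \cite[\S16.3]{Hi}).
\item[(iii)] A homotopy 4-sphere with a smooth circle action whose orbit space is $\Sph^3$ is diffeomorphic to $\Sph^4$ \cite{Fi,Pao}.
\item[(iv)] The existence of an invariant metric of positive scalar curvature is preserved by equivariant surgeries of codimension at least three \cite[Theorem 2]{Ha}.
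\end{enumerate}

\section{The main example}\label{s2}

We recall the construction of $\fS_{p,q}(K)$ in the form that we need. For $t\in T$ let $R(t)$ be the rotation of $\R^3$ by the angle $\arg t$ about a fixed axis, and put $\zeta=e^{2\pi i/p}$. Since $p$ and $q$ are coprime, some generator $\sigma$ of the deck group of $\Sigma=\Sigma_p(K)$ acts as $R(\zeta^q)$ on an invariant ball $B$ centered on the branch locus. Let $\Sigma^\circ$ be the complement of the interior of $B$, and let $\zeta\in\Z_p\subset T$ act on it by $\sigma$. Define
\begin{equation}\label{def}
\fS_{p,q}(K)=(T\times_{\Z_p}\Sigma^\circ)\ \cup\ (D^2\times\Sph^2),
\end{equation}
where the boundaries are identified by $[t,y]\mapsto(t^p,R(t^q)y)$. The circle acts on the first piece by left multiplication and on the second by
$$t\cdot(z,y)=(t^pz,R(t^q)y).$$

The orbit space of the first piece is $\Sph^3$ minus a ball that meets $K$ in an unknotted arc. On the second piece the action extends to the standard $T^2$-action, whose orbit space is a rectangle. Hence $(D^2\times\Sph^2)/T$ is a ball, and the non-free orbits form an unknotted arc in it, corresponding to three sides of the rectangle. The isotropy group is $\Z_p$ on $(D^2\setminus0)\times\{\text{poles}\}$, it is $\Z_q$ on $\{0\}\times(\Sph^2\setminus\text{poles})$, and the two points $\{0\}\times\{\text{poles}\}$ are fixed. So the orbit data are those given in the introduction. For the unknot we get a linear action on $\partial(D^2\times D^3)$.

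\begin{prop}\label{type}
The manifold $\fS_{p,q}(K)$ is diffeomorphic to $\Sph^4$. The manifold $\fM_{p,q}(K)$ is diffeomorphic to $\Sph^2\times\Sph^4$ if $G=\SO(3)$ or $p+q$ is even, and to the nontrivial linear $\Sph^4$-bundle over $\Sph^2$ otherwise.
\end{prop}

\begin{proof}
Take a pole $y_*\in\partial B$ as base point. The first piece of \eqref{def} is a mapping torus with fundamental group $\pi_1(\Sigma)\rtimes\Z$, where $\Z$ is generated by the orbit of $y_*$. The second piece kills this generator, so the fundamental group of the union is $\Gamma_p(K)/\langle\!\langle\mu\rangle\!\rangle=1$. The Euler characteristic is 2, and (iii) applies.

Thus $\fM_{p,q}(K)$ is a bundle over $G/T=\Sph^2$ with fiber $\Sph^4$. It is simply connected and has the homology of $\Sph^2\times\Sph^4$. The generator $x$ of $H^2$ comes from the base and is dual to the fiber, so $x^2=0$ and $p_1\cdot x=0$. A fixed point of $T$ gives a section, along which we compute $w_2=e(p+q)x \bmod 2$. Here $e$ is the Euler number of $G\to G/T$, which is 1 for $\SU(2)$ and 2 for $\SO(3)$. Closed simply connected 6-manifolds with torsion-free homology are classified by $b_3$, the cubic form on $H^2$, $p_1$ and $w_2$ \cite{Ju}, and the claim follows.
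\end{proof}

The orbifold fundamental group of the quotient is trivial, because both $\mu^p$ and $\mu^q$ are killed in it. The admissible groups can nevertheless be large.

\begin{lem}\label{adm}
The group $\Gamma_p(K)$ is admissible for the action of $T$ on $\fS_{p,q}(K)$, for the action of $G$ on $\fM_{p,q}(K)$, and for the action of $\Z_q\subset T$ on $\fS_{p,q}(K)$.
\end{lem}

\begin{proof}
The first two actions have the same orbit space and the same slice representations. For them $X_0=\Sph^3\setminus K$, and the cone strata are two open arcs of orders $p$ and $q$. The meridians of both are conjugate to $\mu^{\pm1}$, which has order $p<q$ in $\Gamma_p(K)$.

The group $\Z_q$ fixes the sphere $E=\{0\}\times\Sph^2$ and acts freely elsewhere. So $E$ is the only cone stratum, and it has order $q$. The principal stratum deformation retracts to $(T/\Z_q)\times_{\Z_p}\Sigma^\circ$, which is the mapping torus of a generator of the deck group. Its fundamental group $\pi_1(\Sigma)\rtimes\Z$ maps onto $\pi_1(\Sigma)\rtimes\Z_p=\Gamma_p(K)$. The meridian $(\partial D^2/\Z_q)\times\{y_*\}$ generates the factor $\Z$, so its image has order $p<q$.
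\end{proof}

\section{Coverings of the orbit space and the proof of Theorem C}\label{s3}

We return to an arbitrary action as in Section \ref{s1} and fix an admissible group $\Gamma$. Let $Y_0\to X_0$ be the normal Riemannian covering with deck group $\Gamma$, and let $Y$ be the metric completion of $Y_0$. The covering extends to a 1-Lipschitz map $Y\to X$, and the preimage of $X_0$ is $Y_0$.

The curvature of $M$ enters through the following observation.

\begin{lem}\label{lift}
Let $c:[0,\ell]\to Y_0$ be a shortest path, and let $\gamma$ be a horizontal lift to $M$ of its projection to $X_0$. Then $\gamma$ is a geodesic, and it is shortest among nearby curves from the orbit of $\gamma(0)$ to $\gamma(\ell)$. In particular, this orbit has no focal point along $\gamma|_{(0,\ell)}$, and the index form of $\gamma$ is nonnegative on vector fields vanishing at the ends.
\end{lem}

\begin{proof}
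Horizontal lifts of geodesics of $X_0$ are geodesics. A nearby curve projects to a curve in $X_0$ which is no longer than itself, and which is homotopic to the projection of $c$ with fixed endpoints. That curve lifts to a curve in $Y_0$ from $c(0)$ to $c(\ell)$, so its length is at least $\ell$.
\end{proof}

It remains to find enough shortest paths in the incomplete manifold $Y_0$.

\begin{prop}\label{convex}
Closed balls in $Y$ are compact, and almost every pair of points of $Y_0$ is joined by a shortest path contained in $Y_0$.
\end{prop}

For $d\le1$ the space $Y_0$ is a point, an interval, a circle or a line, and there is nothing to prove. We argue by induction on $d\ge2$, for all actions at once.

Fix $x\in X\setminus X_0$. By \eqref{cone}, each component of the preimage of $B_\epsilon(x)\cap X_0$ in $Y_0$ has the form $(0,\epsilon)\times\Lambda_0$. Here $\Lambda_0\to\Omega_0$ is a normal covering whose deck group is the image of $\pi_1(\Omega_0)$ in $\Gamma$. Let $\Lambda$ be the completion of $\Lambda_0$.

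\begin{lem}\label{link}
Assume that $d=2$, or that Proposition \ref{convex} holds in cohomogeneity $d-1$. Then $\Lambda$ is compact and $\diam\Lambda\le\pi$. Suppose that $\lambda\in\Lambda_0$ lies over the orbit of $v\in S(V)$, and that $\lambda'\in\Lambda$ satisfies $\dist(\lambda,\lambda')=\pi$. Then $\lambda'$ belongs to $\Lambda_0$ and lies over the orbit of $-v$, and the stratum of $x$ has codimension at least two.
\end{lem}

\begin{proof}
If the stratum of $x$ has codimension one, then $\Omega$ is a closed unit hemisphere and $\Lambda_0=\Omega_0$ is its interior. Hence $\dist(\lambda,\lambda')<\pi$, and the lemma holds in this case.

Let $d=2$, so that $\Omega$ is an interval or a circle. An interval has length at most $\pi$, and $\Lambda_0$ is its interior, so again $\dist(\lambda,\lambda')<\pi$. If $\Omega$ is a circle, then $S(V)$ fibers over a circle. This forces $\dim V=2$, and $x$ is a cone stratum of some order $m$. Then $\Lambda$ is a circle of length $2\pi k/m$, where $k\le m$ is the order of the meridian in $\Gamma$. The distance $\pi$ occurs only if $k=m$, in which case $\Lambda=S(V)$ and the two points are antipodal.

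Let $d\ge3$. Under \eqref{cone}, a cone stratum of $\Omega$ gives rise to an open part of a cone stratum of $X$, with the same order and the same meridian. So the deck group of $\Lambda_0$ is admissible for the action of $L$ on $S(V)$, and Proposition \ref{convex} applies to $\Lambda$. Any pair $(\lambda,\lambda')$ in $\Lambda$ is therefore a limit of pairs joined by shortest paths in $\Lambda_0$, of lengths $\ell_i\to\dist(\lambda,\lambda')$. These paths give great circle arcs in $S(V)$, a sphere of dimension at least two. Lemma \ref{lift} shows that $\ell_i\le\pi$. Thus $\diam\Lambda\le\pi$ and $\Lambda$ is compact.

If $\ell_i\to\pi$, a subsequence of the arcs converges to an arc with antipodal endpoints. Hence $\lambda'$ lies over the orbit of $-v$. This orbit is principal since $L_{-v}=L_v$, so $\lambda'\in\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $y\in Y\setminus Y_0$ lie over $x$. A sequence in $Y_0$ converging to $y$ has $r\to0$. It eventually stays in one component $(0,\epsilon)\times\Lambda_0$, since a path joining two components must reach $r=\epsilon$. So a neighborhood of $y$ is identified with a neighborhood of the vertex in the Euclidean cone over $\Lambda$. The distance from $y$ is $r$, and on the ball of radius $s$ the two distance functions agree up to a factor $1+O(s)$. By Lemma \ref{link}, $Y$ is locally compact. As it is a complete length space, its closed balls are compact and any two points are joined by a shortest path.

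Let $c:[0,\ell]\to Y$ be a unit speed shortest path with endpoints in $Y_0$. Choose a horizontal geodesic $\gamma:\R\to M$ such that $c$ and $\gamma$ have the same projection to $X$ for small positive times. We claim that the projections agree on $[0,\ell]$, and that they meet no stratum of codimension one.

Suppose that they agree on $[0,t_0]$, with $0<t_0<\ell$. If $c(t_0)\in Y_0$, they agree a little longer by uniqueness of geodesics in $X_0$. Otherwise we use the description above at $y=c(t_0)$, with $a=\gamma(t_0)$ and $v=-\gamma'(t_0)$. The group $L_v$ consists of the elements of $G$ that fix $\gamma$ pointwise. It equals $G_{\gamma(0)}$, because a principal isotropy group acts trivially on the normal space. Hence $v$ lies on a principal orbit, and for small $s>0$ we can write
$$c(t_0-s)=(s,\lambda),\qquad c(t_0+s)=(s,\lambda_s),$$
where $\lambda\in\Lambda_0$ lies over the orbit of $v$ and $\lambda_s\in\Lambda$. These two points have distance $2s$, so comparison with the cone gives
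$$2s\le(1+O(s))\,2s\,\sin\big(\tfrac12\dist(\lambda,\lambda_s)\big).$$
Thus $\dist(\lambda,\lambda_s)\to\pi$ as $s\to0$. By Lemma \ref{link}, the stratum of $x$ has codimension at least two, and every accumulation point of $\lambda_s$ is a point of $\Lambda_0$ over the orbit of $-v$. Since $\Lambda_0$ is open in $\Lambda$, we have $c(t_0+s)\in Y_0$ for small $s>0$. There $r$ increases along $c$ with unit speed and $|\nabla r|=1$. So $c$ is radial and $\lambda_s$ is constant. It follows that $c(t_0+s)$ projects to the orbit of $\exp(-sv)=\gamma(t_0+s)$, and the claim is proved.

Consequently, if $c$ leaves $Y_0$, its endpoints project to a pair
\begin{equation}\label{pair}
\big(G\cdot\exp(sv),\ G\cdot\exp(-tv)\big)\in X_0\times X_0 ,
\end{equation}
where $s,t>0$ and $v$ is a unit vector with principal isotropy, normal to an orbit in a stratum of dimension $e\le d-2$. We now count dimensions, as in the study of generic horizontal geodesics in \cite{LT}. For each such stratum the vectors $v$, taken modulo $G$, form a manifold of dimension $e+d-1$. So the pairs \eqref{pair} lie in finitely many smooth images of manifolds of dimension $e+d+1<2d$. They form a null set in $X_0\times X_0$, and its preimage in $Y_0\times Y_0$ is null as well.
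\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(a) We use the argument of Myers in the form given in \cite{FG}. Let $\Ric+\Hess F\ge\tau>0$, and let $c$ and $\gamma$ be as in Lemma \ref{lift}, with $\ell\ge2$. Let $\varphi$ be the piecewise linear function that vanishes at $0$ and $\ell$ and equals 1 on $[1,\ell-1]$. Applying the index form to $\varphi$ times a parallel orthonormal normal frame, we get $\int\varphi^2\Ric(\gamma',\gamma')\le2(n-1)$. Therefore
$$\tau\ell\le\int_0^\ell\Ric(\gamma',\gamma')\,dt+2\max|\nabla F|\le2(n-1)+2\max|\Ric|+2\max|\nabla F| .$$
By Proposition \ref{convex}, $Y$ is bounded and hence compact. The group $\Gamma$ acts freely on $Y_0$, and each of its orbits there is uniformly discrete. So $\Gamma$ is finite.

(b) We adapt the volume argument of Milnor \cite{Mi}, and may assume that $d\geq1$. Push the volume of $M$ forward to $X_0$ and lift it to a $\Gamma$-invariant measure $\nu$ on $Y_0$. By Proposition \ref{convex} and Fubini's theorem, some $y_0\in Y_0$ is joined to almost every point by a shortest path in $Y_0$. Let $O\subset M$ be the corresponding orbit. For a unit normal vector $u$ of $O$, let $\ell(u)$ be its focal distance, and let $J(t,u)$ be the Jacobian of the normal exponential map in polar coordinates. This map is equivariant, and on orbit spaces it induces the exponential map of $X_0$. Lemma \ref{lift} therefore gives
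$$\nu(B_s(y_0))\le\int\!\!\int_0^{\min(s,\ell(u))}J(t,u)\,dt\,du ,$$
where $u$ runs over the unit normal bundle of $O$.

On $(0,\ell(u))$ the mean curvature $H=\partial_t\log J$ satisfies $H'+H^2/(n-1)\le(n-1)\kappa^2$, so that $H\le(n-1)\kappa\coth(\kappa t)$. It follows that
\begin{equation}\label{vol}
\nu(B_s(y_0))\le C_0\,e^{(n-1)\kappa s}
\end{equation}
with $C_0$ independent of $s$.

Put $D=\diam M$. Lifting shortest paths of $X_0$, we see that every point of $Y_0$ is within distance $D$ of $\Gamma y_0$. By subdividing paths into pieces of length at most $D$, we conclude that
$$S=\{g\in\Gamma:\dist(y_0,gy_0)\le3D\}$$
generates $\Gamma$. This set is finite since closed balls are compact. For small $\epsilon$ the balls $B_\epsilon(gy_0)$ are disjoint and have the same positive measure. Those for which $g$ has word length at most $k$ lie in $B_{3Dk+\epsilon}(y_0)$. By \eqref{vol}, the growth rate of $S$ is at most $e^{3(n-1)\kappa D}$.
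\end{proof}

\section{Actions on spheres and the proof of Theorem A}\label{s4}

Corollary \ref{cor} follows at once from Lemma \ref{adm}, Theorem \ref{C}(a) and (ii). For Theorem \ref{A} we need knots with rapidly growing groups. Let $K_j$ be a connected sum of $j\ge2$ trefoils.

\begin{lem}\label{growth}
We have $\omega(\Gamma_2(K_j))\ge(4j-5)^{1/11}$.
\end{lem}

\begin{proof}
The group
$$\Gamma_2(K_j)=\langle\mu,b_1,\dots,b_j\mid\mu^2=1,\ \mu b_i\mu=b_i\mu b_i\rangle$$
is the amalgam of $j$ copies of the symmetric group $S_3$ along $\Z_2=\langle\mu\rangle$. Identifying all the $b_i$ defines a map onto $S_3$ which is injective on each factor. Its kernel $N$ acts freely on the Bass--Serre tree, and so is free. The Euler characteristic of $N$ is $6\big(\frac j6-\frac{j-1}2\big)=3-2j$, so its rank is $k=2j-2$.

Let $S$ be a finite generating set of $\Gamma_2(K_j)$. The six cosets of $N$ have representatives of length at most 5, so $N$ is generated by words of length at most 11 in $S$. Some $k$ of these words are independent in the abelianization of $N$. They generate a free group of rank $k$ and hence form a basis of it. That basis has growth rate $2k-1=4j-5$.
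\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $j$ such that $\log(4j-5)>33\sqrt{(n-1)C}$, and write $\fS=\fS_{2,3}(K_j)$. For $n=4$ let $M=\fS$. For $n\ge5$ remove from $\fS$ a small invariant open ball around a fixed point. By Proposition \ref{type}, what remains is a 4-disk $\Delta$. Let
$$M=\partial(\Delta\times D^{n-3})=(\Delta\times\Sph^{n-4})\cup(\partial\Delta\times D^{n-3}),$$
with the corners smoothed equivariantly. Then $M$ is diffeomorphic to $\Sph^n$, and $T\times\SO(n-3)$ acts effectively on it with cohomogeneity three.

We claim that $\Gamma_2(K_j)$ is admissible for the action of $\Z_3$ on $M$. For $n=4$ this is Lemma \ref{adm}. For $n\ge5$ consider the projection $M\to\Delta$. The fixed set $E'$ of $\Z_3$ is the preimage of $E\cap\Delta$. It has codimension two, and the action is free on its complement. We obtain maps
$$(M\setminus E')/\Z_3\longrightarrow(\Delta\setminus E)/\Z_3\longrightarrow(\fS\setminus E)/\Z_3 .$$
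The first has a section, and the second is a homotopy equivalence. So their composition is onto on fundamental groups. It takes meridians to meridians, and the claim follows.

If a $\Z_3$-invariant metric satisfied $\Ric\cdot\diam^2\ge-C$, then Theorem \ref{C}(b) and Lemma \ref{growth} would give
$$\tfrac1{11}\log(4j-5)\le3\sqrt{(n-1)C},$$
contrary to the choice of $j$.

It remains to find an invariant metric of positive scalar curvature. The two-fold branched cover of a trefoil is the lens space $L(3,1)$, and by (i) its deck involution preserves a round metric. Hence $Z=T\times_{\Z_2}L(3,1)$ has an invariant metric of positive scalar curvature. Now $\Sigma_2(K_j)$ is an equivariant connected sum of $\Sph^3$ with $j$ copies of $L(3,1)$, taken at points of the branch locus outside $B$. By \eqref{def}, $\fS$ is obtained from the disjoint union of a linear $\Sph^4$ and $j$ copies of $Z$ by $j$ surgeries. Each of them replaces $T\times_{\Z_2}(\Sph^0\times D^3)$ by $T\times_{\Z_2}(D^1\times\Sph^2)$. For $n\ge5$, the products of these surgeries with $\Sph^{n-4}$ produce $M$ from a linear $\Sph^n$ and $j$ copies of $Z\times\Sph^{n-4}$. All the surgeries are equivariant and have codimension three, so (iv) applies.
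\end{proof}

\section{Six-manifolds with positive Ricci curvature}\label{s5}

In this section $G=\SU(2)$ or $\SO(3)$, and we prove Theorem \ref{B}. Necessity follows from Lemma \ref{adm} and Theorem \ref{C}(a). For sufficiency we use the decomposition
$$\fM_{p,q}(K)=(G\times_{\Z_p}\Sigma^\circ)\ \cup\ P,\qquad P=G\times_T(D^2\times\Sph^2),$$
and join the two pieces by a neck over their common boundary $Q=G\times_{\Z_p}\Sph^2$. The construction follows the pattern of the surgeries of Sha and Yang \cite{SY} and of the gluing of Perelman \cite{Pe}.

Give $G$ the bi-invariant metric of curvature 1. Let $e_1,e_2,e_3$ be a left invariant orthonormal frame with $e_3$ tangent to $T$, and let $\theta_i$ be the dual forms. The Berger metrics
$$b(f,w)=f^2\theta_3^2+w^2(\theta_1^2+\theta_2^2)$$
are right invariant under $T$, and have positive Ricci curvature if $f\le w$. On the product of an interval with $Q$ we consider the $G$-invariant metrics
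\begin{equation}\label{warp}
dr^2+b(f(r),w(r))+\rho(r)^2g_{\Sph^2}.
\end{equation}
Their Ricci tensor is diagonal. Its values on unit vectors in the directions of $\partial_r$, $e_3$, $e_1$ (or $e_2$) and $\Sph^2$ are
\begin{equation}\label{ricci}
\begin{aligned}
\Ric_r&=-\frac{f''}f-2\frac{w''}w-2\frac{\rho''}\rho,\\
\Ric_f&=\frac{2f^2}{w^4}-\frac{f''}f-2\frac{f'}f\Big(\frac{w'}w+\frac{\rho'}\rho\Big),\\
\Ric_w&=\frac4{w^2}-\frac{2f^2}{w^4}-\frac{w''}w-\frac{w'}w\Big(\frac{f'}f+\frac{w'}w+2\frac{\rho'}\rho\Big),\\
\Ric_\rho&=\frac1{\rho^2}-\frac{\rho''}\rho-\frac{\rho'}\rho\Big(\frac{f'}f+2\frac{w'}w+\frac{\rho'}\rho\Big).
\end{aligned}
\end{equation}

\begin{lem}\label{smooth}
Let $f,w,\rho$ be positive and continuous. Suppose that they are smooth up to $r_*$ from both sides, with $\Ric>0$ on each closed side. Suppose also that $w'$ and $\rho'$ jump down at $r_*$, and that either $f'$ jumps down or $f$ is constant near $r_*$. Then the functions can be changed in an arbitrarily small neighborhood of $r_*$ so that \eqref{warp} is smooth with $\Ric>0$.
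\end{lem}

\begin{proof}
On $[r_*-\epsilon,r_*+\epsilon]$ replace each function by the cubic polynomial with the same values and derivatives at the endpoints. The functions change by $O(\epsilon)$ and their first derivatives stay bounded. A downward jump of size $J$ produces the second derivative $-J/2\epsilon+O(1)$. If $f$ is constant, then $\Ric_f=2f^2/w^4$. So all four expressions in \eqref{ricci} are positive for small $\epsilon$. They are affine in the second derivatives, and therefore stay positive when the resulting $C^1$ functions are smoothed.
\end{proof}

\begin{lem}\label{cap}
There are positive constants $f_*<u_*$ and $h$ with the following property. For every sufficiently small $\lambda>0$, the manifold $P$ has an invariant metric with $\Ric>0$ that has the form \eqref{warp} near $\partial P$, with $r$ increasing outwards, and that satisfies at $\partial P$
$$f=f_*,\quad w=u_*,\quad\rho=\lambda u_*,\qquad f'>0,\quad\frac{w'}w=\frac{\rho'}\rho=h.$$
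\end{lem}

\begin{proof}
The manifold $P$ is an $\Sph^2$-bundle over the disk bundle $A=G\times_TD^2$. Let $2\pi/\alpha$ be the length of the circle $T/\Z_p$, and put
$$f=\sin(\alpha r),\qquad u=1+\epsilon r^2,\qquad0\le r\le\pi/4\alpha.$$
Then $dr^2+b(f,u)$ defines a smooth invariant metric on $A$, with the zero section at $r=0$. For $\epsilon=0$ its Ricci eigenvalues are $\alpha^2$, $\alpha^2+2f^2$ and $4-2f^2$, which are positive. Fix $\epsilon>0$ so small that
$$\Ric_A-2u^{-1}\Hess u>0.$$

The bundle $P\to A$ is associated to the principal $T$-bundle $G\times D^2\to A$. Away from the zero section this bundle reduces to $\Z_p$, and the reduction defines a $G$-invariant flat connection. Choose a $G$-invariant connection over $A$ that agrees with the flat one near $\partial A$. Give $P$ the metric for which $P\to A$ is a Riemannian submersion with this horizontal distribution and with round fibers of radius $\lambda u$. Near the boundary it has the form \eqref{warp}, with $w=u$ and $\rho=\lambda u$.

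Now let $\lambda\to0$ in O'Neill's formulas \cite[9.36]{Bes}. On horizontal vectors the Ricci tensor converges to $\Ric_A-2u^{-1}\Hess u$. On unit vertical vectors it equals $(\lambda u)^{-2}+O(1)$, and its mixed terms on unit vectors tend to zero. So $\Ric>0$ for small $\lambda$. Take for $f_*$, $u_*$ and $h$ the boundary values of $f$, $u$ and $u'/u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume that $\pi_1(\Sigma)$ is finite. By (i), $\Sigma$ has a $\sigma$-invariant metric $g_\Sigma$ of curvature 1. Take for $B$ a metric ball of radius $r_0<\pi/2$ below the injectivity radius. Choose $\beta$ and then $\delta$ such that
$$\cos r_0<\beta<1,\qquad0<\delta\le\tfrac14,\qquad\beta^2(1+3\delta)<1.$$

On the neck $[r_1,r_2]\times Q$ we use \eqref{warp}, with
$$f=\text{const},\qquad w=w_1(r/r_1)^\delta,\qquad\rho=c\,r^{1+\delta/2}.$$
The constants $c$ and $r_2$ are determined by $\rho(r_2)=\sin r_0$ and $\rho'(r_2)=\beta$. The constants $f$, $w_1$ and $r_1$ will be chosen so that $f\le w_1\le r_1$. Then $f\le w\le r$ and $0<\rho'\le\beta$ along the neck, and \eqref{ricci} gives
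\begin{align*}
\Ric_r&=\frac{\delta-\frac52\delta^2}{r^2}>0,&
\Ric_w&\ge\frac2{w^2}-\frac{\delta(1+3\delta)}{r^2}>0,\\
\Ric_f&=\frac{2f^2}{w^4}>0,&
\Ric_\rho&=\frac1{\rho^2}\Big(1-\frac{1+3\delta}{1+\delta/2}\,\rho'^2\Big)>0.
\end{align*}

Fix $s>0$ with $su_*\le1$ and $h/s>1+\delta/2$. At $r=r_1$ we attach $P$, with the metric of Lemma \ref{cap} rescaled so that lengths are multiplied by $sr_1$. The boundary metrics match if
$$f=sr_1f_*,\qquad w_1=sr_1u_*,\qquad\lambda=\frac{c\,r_1^{\delta/2}}{su_*}.$$
These values satisfy $f\le w_1\le r_1$. Choose $r_1<r_2$ so small that Lemma \ref{cap} applies to this $\lambda$. On the side of $P$ we have $f'>0$ and $w'/w=\rho'/\rho=h/(sr_1)$. On the side of the neck we have $f'=0$, $w'/w=\delta/r_1$ and $\rho'/\rho=(1+\delta/2)/r_1$. So all three derivatives jump down at $r_1$.

At $r=r_2$ we attach $G\times_{\Z_p}\Sigma^\circ$, with the metric induced by the product $b(f,w(r_2))+g_\Sigma$. It has positive Ricci curvature because $f\le w(r_2)$. Near its boundary it has the form \eqref{warp}, with $f$ and $w$ constant and $\rho=\sin(r-r_2+r_0)$. Thus at $r_2$ the function $f$ is constant, $w'$ jumps down to $0$, and $\rho'$ jumps down from $\beta$ to $\cos r_0$.

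Applying Lemma \ref{smooth} at $r_1$ and at $r_2$, we obtain a smooth invariant metric of positive Ricci curvature on $\fM_{p,q}(K)$.
\end{proof}

\begin{rem}
The bound on the orders of the meridians in Theorem \ref{C}(a) cannot be relaxed from $m$ to $m+1$. If $K$ is a trefoil, then $\fM_{5,6}(K)$ has an invariant metric of positive Ricci curvature by Theorem \ref{B}, while $\Gamma_6(K)$ is infinite. On the other hand, $\fM_{6,7}(K)$ has no such metric.
\end{rem}

\end{document}
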